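\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bs}{\mathbin{\backslash}}
\newcommand{\ph}{\varphi}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\Log}{\mathsf{Log}}

\title{A short completeness proof for\\ finitely-valued propositional dynamic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sedl\'ar axiomatized propositional dynamic logic with formulas and accessibility relations valued in a finite commutative integral FL-algebra with truth constants. We give a short, self-contained proof of his completeness theorem. It rests on one observation: in his canonical model, the box of an \emph{arbitrary} function is defined by a formula. The proof needs no results from many-valued modal logic, no characteristic formulas of states, and no closed set of formulas. It uses neither commutativity nor integrality, so it covers every finite FL-algebra and also yields Sedl\'ar's decidability theorem. A small change handles Kleene star and tests.
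\end{abstract}

\section{Introduction}

\paragraph{Known results.}
Sedl\'ar \cite{S20} studied test-free propositional dynamic logic (PDL) with Kleene plus, where both formulas and transitions take values in a finite FL-algebra $X$ and there is a constant for each element of $X$. His main theorem \cite[Theorem 5.13]{S20} says that a Hilbert system $\PDL(X)$ is sound and complete when $X$ is commutative and integral. By a separate filtration argument he proved decidability for every finite $X$ \cite[Theorem 4.6]{S20}. He left open completeness for other finite FL-algebras, and completeness with Kleene star and tests.

For finite {\L}ukasiewicz chains, completeness was proved by Teheux \cite{T} with two-valued transitions and by Sedl\'ar \cite{S21} with many-valued ones; Lin \cite{L} studies a concurrent version. Hansen and Poiger \cite{HP} give a general coalgebraic completeness theorem, which excludes iteration. Manoorkar and Poiger \cite{MP} treat two-valued formulas over weighted transitions, by filtration of a canonical pseudo-model. To our knowledge, the proof in \cite{S20} is the only previous proof of its main theorem in full generality.

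\paragraph{What is new.}
Our main contribution is a simpler proof of that theorem. The proof in \cite{S20} compares the relations $R_\alpha$ of a model with a second family of canonical relations $R^{\mathcal L}_\alpha$. It uses:
\begin{enumerate}
\item[(i)] two results about $R^{\mathcal L}_\alpha$ imported from Bou, Esteva, Godo and Rodr\'iguez \cite{B}, one of which is the core of their completeness theorem for many-valued modal logic (Lemma 5.6 of \cite{S20});
\item[(ii)] an $X$-valued equivalence relation on states, and an induction showing that every $R_\alpha$ respects it (Lemmas 5.4 and 5.8);
\item[(iii)] characteristic formulas of states, combined into formulas that define the rows of $R_\alpha$ (Definition 5.9 and Lemma 5.10);
\item[(iv)] an induction that combines these to prove $R^{\mathcal L}_\alpha\le R_\alpha$ (Lemma 5.11);
\item[(v)] the Fischer--Ladner closure and its finiteness.
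\end{enumerate}
We replace (i)--(iv), including the imported results, by the short Lemmas \ref{def} and \ref{down} below. In place of (v) we simply take a large enough finite set of formulas. The whole completeness proof is Section \ref{complete}.

With two axioms suitably written, the same proof works for all finite FL-algebras, and decidability follows by merging duplicate states (Section \ref{finite}). Item (ii) was the obstacle to star and tests identified in \cite[\S6]{S20}; Section \ref{star} adds both.

\paragraph{Credit.}
The model we use is Sedl\'ar's, and Lemma \ref{up} is a form of his Lemma 5.7, whose two-valued ancestor is in \cite{FL}. Moving truth constants through a box is a technique used in \cite{B}. Applying the induction principle to a formula that defines a semantic invariant is the classical idea, as in Kozen and Parikh \cite{KP}. Treating programs as operators, with iteration as an extremal fixed point, comes from dynamic algebra \cite{P}.

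\section{The theorem}

Fix a finite \emph{FL-algebra} $X$. This is a finite lattice, with bounds $\bot$ and $\top$, carrying a monoid structure $(\cdot,1)$ and operations $\bs$ and $\to$ such that
\begin{equation}\label{res}
xy\le z\iff y\le x\bs z\iff x\le y\to z .
\end{equation}
(The element $y\to z$ is also written $z/y$. The distinguished element $0$ of an FL-algebra plays no role.) By \eqref{res}, multiplication distributes over arbitrary joins. Functions into $X$ are ordered and combined pointwise.

\emph{Programs} are built from atomic programs $a$ by $\alpha\cup\beta$, $\alpha;\beta$ and $\alpha^+$. \emph{Formulas} are built from variables $p$ and constants $\bar c$ ($c\in X$) by the connectives $\wedge,\vee,\cdot,\bs,\to$ and the boxes $[\alpha]$. We write $\ph\leftrightarrow\psi$ for $(\ph\to\psi)\wedge(\psi\to\ph)$. The empty conjunction is $\overline\top$.

A \emph{model} consists of a nonempty set $W$ and functions $R_a\colon W\times W\to X$ and $V(p)\colon W\to X$. With $(R\circ Q)(s,t)=\bigvee_u R(s,u)Q(u,t)$, put
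\[
R_{\alpha\cup\beta}=R_\alpha\vee R_\beta,\qquad
R_{\alpha;\beta}=R_\alpha\circ R_\beta,\qquad
R_{\alpha^+}=\bigvee_{n\ge1}R_\alpha^{\,n}.
\]
For $f\colon W\to X$ define
\[
(\Box_\alpha f)(s)=\bigwedge_{t\in W}\bigl(R_\alpha(s,t)\to f(t)\bigr).
\]
Extend $V$ to all formulas, pointwise for constants and connectives, and by $V([\alpha]\ph)=\Box_\alpha V(\ph)$. A formula $\ph$ is \emph{valid} if $1\le V(\ph)$ in every model.

A \emph{valuation} is a map $s$ from formulas to $X$ that commutes with the connectives and has $s(\bar c)=c$. Its values on boxed formulas are unconstrained. As in \cite{S20}, we are given a propositional Hilbert system $\Log(X)$ that is strongly complete for $X$. That is, it derives $\ph$ from $\Gamma$ exactly when every valuation that is $\ge1$ on $\Gamma$ is $\ge1$ on $\ph$. (Such a system always exists: since $X$ is finite, this consequence relation is finitary, and its finite instances can be taken as rules.) The system $\PDL(X)$ adds the following axioms and rules.
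\[
\begin{array}{ll@{\qquad}ll}
\text{(A1)}&[\alpha]\overline\top
&\text{(A4)}&[\alpha\cup\beta]\ph\leftrightarrow([\alpha]\ph\wedge[\beta]\ph)\\[1mm]
\text{(A2)}&([\alpha]\ph\wedge[\alpha]\psi)\to[\alpha](\ph\wedge\psi)
&\text{(A5)}&[\alpha;\beta]\ph\leftrightarrow[\alpha][\beta]\ph\\[1mm]
\text{(A3)}&[\alpha](\bar c\bs\ph)\leftrightarrow(\bar c\bs[\alpha]\ph)
&\text{(A6)}&[\alpha^+]\ph\leftrightarrow[\alpha](\ph\wedge[\alpha^+]\ph)\\[3mm]
\text{(Mon)}&\dfrac{\ph\to\psi}{[\alpha]\ph\to[\alpha]\psi}
&\text{(Ind)}&\dfrac{\ph\to[\alpha]\ph}{\ph\to[\alpha^+]\ph}
\end{array}
\]

\begin{theorem}\label{main}
For every finite FL-algebra $X$, a formula is valid if and only if it is a theorem of $\PDL(X)$.
\end{theorem}

If $X$ is commutative and integral, then $\bs$ coincides with $\to$, and $\top=1$. In that case $\PDL(X)$ is exactly Sedl\'ar's system, and Theorem \ref{main} is his completeness theorem.

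\section{Soundness}\label{sound}

In any model, \eqref{res} gives
\begin{equation}\label{adj}
g\le\Box_\alpha f\iff g(s)\,R_\alpha(s,t)\le f(t)\ \text{ for all }s,t.
\end{equation}
Hence $\Box_\alpha$ preserves arbitrary meets, and in particular is monotone. Also $\Box_\alpha(c\bs f)=c\bs\Box_\alpha f$, because a function $g$ lies below either side exactly when $c\,g(s)R_\alpha(s,t)\le f(t)$ for all $s,t$. Since multiplication is associative and distributes over joins, \eqref{adj} also gives
\begin{equation}\label{laws}
\Box_{\alpha\cup\beta}f=\Box_\alpha f\wedge\Box_\beta f,\qquad
\Box_{\alpha;\beta}f=\Box_\alpha\Box_\beta f,\qquad
\Box_{\alpha^+}f=\bigwedge_{n\ge1}\Box_\alpha^{\,n}f .
\end{equation}
It follows that
\begin{gather}
\Box_{\alpha^+}f=\Box_\alpha(f\wedge\Box_{\alpha^+}f),\label{fix}\\
g\le\Box_\alpha(f\wedge g)\ \Longrightarrow\ g\le\Box_{\alpha^+}f.\label{semind}
\end{gather}
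Here \eqref{fix} holds because $\Box_\alpha$ preserves meets, and the premise of \eqref{semind} gives $g\le\Box_\alpha^{\,n}f$ by induction on $n\ge1$.

These facts verify (A1)--(A6) and (Mon), and \eqref{semind} with $g=f$ verifies (Ind). Finally, $\Log(X)$ is sound because $\ph\mapsto V(\ph)(s)$ is a valuation for each state $s$. So every theorem is valid.

\section{Completeness}\label{complete}

Let $S$ be the set of valuations that are $\ge1$ on all theorems of $\PDL(X)$. It is nonempty by soundness. \emph{We regard each formula $\ph$ as the function $s\mapsto s(\ph)$ on $S$}, and read $\le$ and $=$ between formulas accordingly. The theorems are closed under derivability in $\Log(X)$, so
\begin{equation}\label{thm}
\ph\text{ is a theorem}\iff 1\le\ph .
\end{equation}
Thus $\ph\le\psi$ means that $\ph\to\psi$ is a theorem. In particular, each $[\alpha]$ is monotone and (A3)--(A6) are equalities. We also have the counterpart of \eqref{semind}:
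\begin{equation}\label{synind}
\gamma\le[\alpha](\ph\wedge\gamma)\ \Longrightarrow\ \gamma\le[\alpha^+]\ph .
\end{equation}
Indeed, the premise lets us apply (Ind) to $\ph\wedge\gamma$, giving $\ph\wedge\gamma\le[\alpha^+](\ph\wedge\gamma)\le[\alpha^+]\ph$. Hence $\gamma\le[\alpha](\ph\wedge\gamma)\le[\alpha](\ph\wedge[\alpha^+]\ph)=[\alpha^+]\ph$.

Let $\Phi$ be any finite set of formulas of the form $[a]\psi$ with $a$ atomic. The model $M_\Phi$ has state set $S$, with $V(p)=p$ and, for each atomic $a$,
\[
R_a(s,t)=\bigwedge_{[a]\psi\in\Phi}\bigl(s([a]\psi)\bs t(\psi)\bigr).
\]
From now on $\Box_\alpha$ and $V$ refer to $M_\Phi$. We compare $\Box_\alpha$ with $[\alpha]$.

\begin{lemma}\label{def}
For every program $\alpha$ and every function $f\colon S\to X$, the function $\Box_\alpha f$ equals a formula.
\end{lemma}

\begin{proof}
Induct on $\alpha$. For atomic $a$, the definitions give
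\begin{equation}\label{explicit}
\Box_a f=\bigwedge_{t\in S}\Bigl(\Bigl(\,\bigwedge_{[a]\psi\in\Phi}\bigl([a]\psi\bs\overline{t(\psi)}\bigr)\Bigr)\to\overline{f(t)}\Bigr).
\end{equation}
Since $\Phi$ and $X$ are finite, there are only finitely many distinct conjuncts, so this is a formula. For compound programs, apply the induction hypothesis to the outermost boxes in $\Box_\alpha f\wedge\Box_\beta f$, $\Box_\alpha(\Box_\beta f)$ and $\Box_\alpha(f\wedge\Box_{\alpha^+}f)$. The last case is not circular, because the hypothesis for $\alpha$ covers all functions.
\end{proof}

\begin{lemma}\label{down}
For all $\Phi$, $\alpha$ and $\ph$, we have $\Box_\alpha\ph\le[\alpha]\ph$.
\end{lemma}

\begin{proof}
Induct on $\alpha$, for all $\ph$ at once. For atomic $a$, fix $s\in S$ and put
\[
c=(\Box_a\ph)(s),\qquad
\delta=\bigwedge_{[a]\psi\in\Phi}\bigl(\,\overline{s([a]\psi)}\bs\psi\bigr).
\]
By (A1)--(A3) and $1\le x\bs x$, we have $1\le s([a]\delta)$. For every $t\in S$ we have $c\,t(\delta)=c\,R_a(s,t)\le t(\ph)$, so $\delta\le\bar c\bs\ph$. By monotonicity and (A3),
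\[
1\le s([a]\delta)\le s\bigl([a](\bar c\bs\ph)\bigr)=c\bs s([a]\ph),
\]
that is, $c\le s([a]\ph)$.

For choice and composition, the induction hypothesis gives
\[
\Box_\alpha\ph\wedge\Box_\beta\ph\le[\alpha]\ph\wedge[\beta]\ph,
\qquad
\Box_\alpha\Box_\beta\ph\le\Box_\alpha[\beta]\ph\le[\alpha][\beta]\ph .
\]
For iteration, Lemma \ref{def} provides a formula $\gamma=\Box_{\alpha^+}\ph$. By \eqref{fix} and the induction hypothesis,
\[
\gamma=\Box_\alpha(\ph\wedge\gamma)\le[\alpha](\ph\wedge\gamma).
\]
So $\gamma\le[\alpha^+]\ph$ by \eqref{synind}.
\end{proof}

Say that a statement holds \emph{for large $\Phi$} if, for some finite $\Phi_0$, it holds for all finite $\Phi\supseteq\Phi_0$. Finitely many such statements hold simultaneously for large $\Phi$: take the union of their sets $\Phi_0$.

\begin{lemma}\label{up}
Given $\alpha$ and $\ph$, we have $[\alpha]\ph\le\Box_\alpha\ph$ for large $\Phi$.
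\end{lemma}

\begin{proof}
Induct on $\alpha$, for all $\ph$ at once. If $[a]\ph\in\Phi$, then $s([a]\ph)R_a(s,t)\le t(\ph)$ for all $s,t$, so $[a]\ph\le\Box_a\ph$ by \eqref{adj}. For compound programs the induction hypothesis gives, for large $\Phi$,
\begin{align*}
[\alpha\cup\beta]\ph&=[\alpha]\ph\wedge[\beta]\ph\le\Box_\alpha\ph\wedge\Box_\beta\ph,\\
[\alpha;\beta]\ph&=[\alpha][\beta]\ph\le\Box_\alpha[\beta]\ph\le\Box_\alpha\Box_\beta\ph,\\
[\alpha^+]\ph&=[\alpha](\ph\wedge[\alpha^+]\ph)\le\Box_\alpha(\ph\wedge[\alpha^+]\ph).
\end{align*}
Conclude by \eqref{laws} in the first two cases and by \eqref{semind} in the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each formula $\theta$ satisfies
\begin{equation}\label{truth}
V(\theta)=\theta\quad\text{for large }\Phi .
\end{equation}
This follows by induction on $\theta$. Variables, constants and connectives are immediate, and Lemmas \ref{down} and \ref{up} give $V([\alpha]\ph)=\Box_\alpha V(\ph)=\Box_\alpha\ph=[\alpha]\ph$ for large $\Phi$. If $\theta$ is valid, then $1\le V(\theta)=\theta$ in a suitable $M_\Phi$, so $\theta$ is a theorem by \eqref{thm}. The converse was proved in Section \ref{sound}.
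\end{proof}

\section{Decidability}\label{finite}

The other theorem of \cite{S20} follows from the same construction.

\begin{corollary}\label{dec}
Let $X$ be any finite FL-algebra, and let $\theta$ contain $m$ variables and $k$ occurrences of atomic programs. If $\theta$ is not valid, it fails in a model with at most $|X|^{m+2k}$ states. Hence validity is decidable.
\end{corollary}

\begin{proof}
The proof of Lemma \ref{up} requires one member of $\Phi$ in the atomic case, and otherwise uses the induction hypothesis once for each immediate subprogram. So $V(\theta)=\theta$ in some $M_\Phi$ with $|\Phi|\le k$. By soundness and \eqref{thm}, $\theta$ fails in this model.

Let $\Psi$ consist of the variables of $\theta$ and the formulas $\psi$ and $[a]\psi$ for $[a]\psi\in\Phi$. Let $\pi(s)$ be the restriction of $s$ to $\Psi$, and let $W=\pi(S)$, so that $|W|\le|X|^{m+2k}$. The values $R_a(s,t)$, and $V(p)(s)$ for $p$ in $\theta$, depend only on $\pi(s)$ and $\pi(t)$. They therefore induce a model $(W,R',V')$, with the other variables interpreted arbitrarily. Since $\pi$ is onto,
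\[
\Box_a(f\circ\pi)=(\Box'_af)\circ\pi\qquad\text{for all }f\colon W\to X.
\]
By \eqref{laws} this extends to every program. Hence $V(\theta)=V'(\theta)\circ\pi$, and $\theta$ fails in the model on $W$.

To decide validity, check the finitely many interpretations of the symbols of $\theta$ on at most $|X|^{m+2k}$ states. In each one, $R_{\alpha^+}$ is computed by iterating $Q\mapsto R_\alpha\vee(Q\circ R_\alpha)$ from $Q=R_\alpha$ until this increasing sequence stabilizes.
\end{proof}

\section{Kleene star and tests}\label{star}

This section is an extension and is not used above. Allow also the programs $\alpha^*$ and $\tau?$, for any formula $\tau$, nested arbitrarily. As in \cite[\S6]{S20}, let $R_{\tau?}(s,t)$ be $V(\tau)(s)$ if $s=t$ and $\bot$ otherwise. Let $R_{\alpha^*}=R_{\bar1?}\vee R_{\alpha^+}$, the reflexive transitive closure of $R_\alpha$. Then
\begin{equation}\label{newlaws}
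\Box_{\tau?}f=V(\tau)\to f,\qquad \Box_{\alpha^*}f=f\wedge\Box_{\alpha^+}f .
\end{equation}

\begin{theorem}
Theorem \ref{main} and Corollary \ref{dec} hold for the extended language when $\PDL(X)$ is supplemented by the axioms
\[
[\tau?]\ph\leftrightarrow(\tau\to\ph),\qquad
[\alpha^*]\ph\leftrightarrow(\ph\wedge[\alpha^+]\ph).
\]
\end{theorem}

\begin{proof}
Soundness follows from Section \ref{sound} and \eqref{newlaws}. We prove \eqref{truth} by induction on the length of $\theta$. Only the case $\theta=[\sigma]\theta'$ needs attention. We treat tests as indivisible subprograms of $\sigma$. By the induction hypothesis, we may restrict attention to $\Phi$ so large that $V(\theta')=\theta'$ and $V(\tau)=\tau$ for every test $\tau?$ of $\sigma$. It suffices to prove Lemmas \ref{down} and \ref{up} for these $\Phi$ and for the subprograms of $\sigma$.

Tests are a new base case, in which $\Box_{\tau?}\ph=\tau\to\ph=[\tau?]\ph$. The case $\alpha^*$ follows from the argument for $\alpha^+$ by taking the meet with $\ph$. The other cases are unchanged, except for the appeal to Lemma \ref{def}. That lemma was used only to show that $\Box_{\alpha^+}\ph$ equals a formula when $\ph$ is a formula, and we now check this directly.

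Let $D$ be the set of functions on $S$ obtained by constants and connectives from $\ph$, the formulas tested in $\sigma$, and the formulas $\psi$ and $[a]\psi$ for $[a]\psi\in\Phi$. Each member of $D$ is a function of the values of these finitely many formulas. So $D$ is finite, and hence closed under arbitrary meets. It is closed under each $\Box_a$ by \eqref{explicit}, and under $\Box_{\tau?}$ for each test of $\sigma$ by \eqref{newlaws}. By \eqref{laws} and \eqref{newlaws}, it is closed under the box of every program built from these. Thus $\Box_{\alpha^+}\ph\in D$, as required.

The proof of Corollary \ref{dec} now applies as before, with $k$ counting also the occurrences inside tests. The two identities involving $\pi$ are proved by simultaneous induction on programs and formulas, using \eqref{laws} and \eqref{newlaws}.
\end{proof}

\end{document}
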